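\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Geometric property (T) and $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Willett and Yu showed that a sequence of finite graphs with geometric property (T) has no fibered coarse embedding into Hilbert space. We find the exact range of this theorem among $L^p$-spaces. For each such sequence it remains true for all $p$ below some number greater than $2$. On the other hand, for every $p>2$ some sequence with geometric property (T) has a fibered coarse embedding into $\ell^p$. The examples are finite quotients of residually finite hyperbolic groups that have property (T) and act properly on $\ell^p$.
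\end{abstract}

\maketitle

\section{Introduction}

In \cite{WY}, Willett and Yu developed the theory of \emph{geometric property (T)}, a strong form of expansion for sequences of finite graphs. Their main theorem \cite[Theorem 1.1]{WY} ends with two statements. Part (4) says that a finitely generated group has property (T) if and only if its quotients by a nested sequence of finite index normal subgroups with trivial intersection have geometric property (T). Part (5) says that geometric property (T) rules out a fibered coarse embedding into Hilbert space in the sense of \cite{CWY}. The aim of this paper is to determine the $L^p$-spaces for which part (5) is true.

By a \emph{graph sequence} we mean a disjoint union $X=\sqcup X_n$ of finite connected graphs of uniformly bounded degree, with $|X_n|\to\infty$. Banach spaces are real. We prove the following.

\begin{theorem}\label{main}
\begin{enumerate}
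\item Let $X$ be a graph sequence with geometric property (T). There is $p(X)>2$ such that $X$ has no fibered coarse embedding into an $L^p$-space with $1\le p<p(X)$. Moreover, for some $\epsilon>0$ it has none into any Banach space satisfying
\begin{equation}\label{par}
\|\xi+\zeta\|^2+\|\xi-\zeta\|^2\le 2(1+\epsilon)(\|\xi\|^2+\|\zeta\|^2)\quad\text{for all }\xi,\zeta.
\end{equation}
\item For every $p>2$ there is a graph sequence with geometric property (T) that has a fibered coarse embedding into $\ell^p$.
\item For every $p>2$ and every countable group $G$ with property (T), there is an infinite residually finite hyperbolic group $\Gamma$ with property (T) that maps onto $G$ and acts properly by affine isometries on $\ell^p$. The graphs in (2) can be taken to be Cayley graphs of finite quotients of $\Gamma$.
\end{enumerate}
\end{theorem}

Thus geometric property (T) is incompatible with fibered coarse embeddability into $L^p$ exactly when $1\le p\le 2$. Each individual sequence does a little better, but the dependence of $p(X)$ on $X$ cannot be removed.

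Here is how this relates to earlier work. A group with property (T) has a fixed point in every affine isometric action on $L^p$ for $1<p<2+\epsilon$, where $\epsilon$ depends on the group \cite{BFGM}; the range above $2$ is due to Fisher and Margulis. Together with \cite{Arnt,MS}, this gives the $L^p$ statement in (1) for the finite quotients of a group. Guo and Wang \cite{GW} prove a related fixed point theorem for sequences of Cayley graphs and $1<p\le2$. Part (1) assumes no symmetry of the graphs.

Parts (2) and (3) are the main results. Lattices in $Sp(2,1)$ act properly on $L^p$ for $p>10$ \cite{CTV}, so it was known that part (5) fails for large $p$. Hyperbolic groups act properly on $\ell^p$ for large $p$ \cite{Yu}, in fact above the conformal dimension of the boundary \cite{Bou}, and every countable group with property (T) is a quotient of a hyperbolic one \cite{Cor}. Two things are needed beyond this. The exponent must be brought down to $2$, and the group must have enough finite quotients to produce graphs. The second is not a formality: a hyperbolic group that is not residually finite is constructed in the recent preprint \cite{OAI}. We obtain residual finiteness by arranging that the relators have prescribed leading terms in the pro-$q$ completions of a tower of finite index subgroups, for a suitable prime $q$.

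\subsection*{Outline}
Section \ref{near} recalls the definitions and proves part (1); its proofs are not used later. Section \ref{base} builds an auxiliary group with property (T) from an expander code. Section \ref{pres} defines $\Gamma$ and shows that it has property (T). Section \ref{rf} proves residual finiteness. Section \ref{walls} constructs the action on $\ell^p$ and completes the proof of Theorem \ref{main}. Section \ref{ques} lists some questions.

\section{Fibered embeddings into spaces close to Hilbert space}\label{near}

In this section we prove part (1) of Theorem \ref{main}.

\begin{definition}
A \emph{flat bundle of range $R$} over $X_n$, with fiber a Banach space $B$, is a family of bijective affine isometries $t_{xy}$ of $B$, defined for $d(x,y)\le R$, such that $t_{xy}t_{yz}=t_{xz}$ whenever all three are defined. A \emph{section} is a map $f:X_n\to B$, and we write
$$d_f(x,y)=\|f(x)-t_{xy}f(y)\|.$$
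A \emph{fibered coarse embedding} of $X$ into $B$ consists of flat bundles of ranges $R_n\to\infty$, a section $f$ of each, and non-decreasing functions $\rho_\pm$ tending to infinity, such that $\rho_-(d(x,y))\le d_f(x,y)\le\rho_+(d(x,y))$ whenever $x,y\in X_n$ and $d(x,y)\le R_n$.
\end{definition}

This restates the definition in \cite{CWY}. Local trivializations $t_C$ give $t_{xy}=t_C(x)^{-1}t_C(y)$; conversely, one sets $t_C(x)=t_{cx}$ for a fixed $c\in C$.

Let $\C_u[X]$ be the $*$-algebra of $X$-by-$X$ matrices with bounded entries and finite propagation. By \cite[Section 5]{WY}, geometric property (T) means that the non-zero spectrum of the graph Laplacian $\Delta$ is bounded away from $0$, uniformly over all $*$-representations of $\C_u[X]$. Assume this for the rest of the section. For a large constant $C$, the matrix $A=1-\Delta/C$ is symmetric and stochastic, and there is $c\in(0,1)$ such that its spectrum lies in $[0,1-c]\cup\{1\}$ in every representation.

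We use $\PP_k$ and $\E_k$ for the random pair $(x,y)$ in which $x$ is uniform in $X_n$ and $y$ has law $A^k(x,\cdot)$. The spectral gap on $\ell^2(X_n)$ gives
\begin{equation}\label{poinc}
\operatorname{Var}(h)\le\tfrac1{2c}\,\E_1|h(x)-h(y)|^2
\end{equation}
for $h:X_n\to\R$. It also gives $A^k(x,y)\le|X_n|^{-1}+(1-c)^k$, so
\begin{equation}\label{escape}
\lim_{k\to\infty}\limsup_{n\to\infty}\PP_k(d(x,y)\le r)=0\quad\text{for every }r.
\end{equation}
The remaining limits over sequences of graphs or sections are taken along a fixed free ultrafilter.

\begin{lemma}\label{kernel}
Let $K_i$ be symmetric $[0,1]$-valued kernels, equal to $1$ on the diagonal, defined on the pairs at distance at most $R_i\to\infty$ in graphs $X_{n_i}$. Suppose that for each $r$ the eigenvalues of the restrictions of $K_i$ to $r$-balls are at least $-o(1)$. Then the numbers $a_k=\lim_i\E_kK_i$ satisfy
$$1-a_k\le(1-a_1)/c,\qquad a_{2k}-a_{2k+1}\le(1-c)^{2k}.$$
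\end{lemma}

\begin{proof}
We argue as in \cite[Section 8]{WY}. The functional
$$\varphi(T)=\lim_i|X_{n_i}|^{-1}\sum_{x,y\in X_{n_i}}T_{xy}K_i(x,y)$$
is positive on $\C_u[X]$, because $\varphi(T^*T)$ is the limit of the averages over $z$ of $\sum_{x,y}\overline{T_{zx}}T_{zy}K_i(x,y)$. Its GNS representation is by bounded operators, as $\C_u[X]$ is generated by $\ell^\infty(X)$ and partial isometries. So $a_k=\varphi(A^k)$ is the $k$th moment of a probability measure on $[0,1-c]\cup\{1\}$. Both inequalities follow.
\end{proof}

Put $\delta=c/200$, and say that a section $f$ \emph{has scale $s>0$} if $\PP_1(d_f>s)\le\delta$. As in the argument of Fisher and Margulis, we shall repeatedly halve the scale. An ordinary average would be spoiled by the exceptional edges, so we maximize a Gaussian potential instead.

\begin{lemma}\label{step}
There are $\epsilon,R>0$ with the following property. Let $f$ be a section of scale $s$ of a flat bundle of range at least $R$ over some $X_n$, whose fiber satisfies \eqref{par}. Then there is a section $f'$ of scale $s/2$ such that $\|f'-f\|\le s/\sqrt\delta$ on at least $80\%$ of the vertices.
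\end{lemma}

\begin{proof}
Suppose not. Take counterexamples with $\epsilon\to0$ and $R\to\infty$, rescaled so that $s=\sqrt\delta$. By compactness of the Banach--Mazur compactum, subspaces of the fibers of any fixed dimension are $(1+o(1))$-isomorphic to Euclidean spaces. Computations with $\exp(-\|\xi-\zeta\|^2)$ that involve boundedly many points can therefore be done in Euclidean space, with a uniform error $o(1)$. In particular Lemma \ref{kernel} applies to $K=\exp(-d_f^2)$. As $1-a_1\le2\delta$, we have $a_k\ge0.99$ for all $k$.

Fix a large $k$, and set
$$g_x(\xi)=\sum_yA^k(x,y)\exp(-\|\xi-t_{xy}f(y)\|^2),\qquad h(x)=\sup g_x.$$
Choose $f'(x)$ with $g_x(f'(x))\ge\max\{h(x)-o(1),\,g_x(f(x))\}$.

Suppose that $g_x(\xi),g_x(\xi')\ge0.9$. Let $\bar g$ be the mean of these two values, and let $u=\|\xi-\xi'\|^2$. We claim that
\begin{equation}\label{concave}
u\le0.45,\qquad g_x\big(\tfrac{\xi+\xi'}2\big)\ge\bar g+\tfrac u{50}-o(1).
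\end{equation}
Let $\alpha,\alpha'$ be the exponentials indexed by $y$ in $g_x(\xi),g_x(\xi')$. For some $y$ we have $\alpha\alpha'\ge\alpha+\alpha'-1\ge0.8$, so $u\le2\log1.25\le0.45$. In Euclidean space the corresponding exponential at the midpoint is $e^{u/4}\sqrt{\alpha\alpha'}$, and $(\sqrt\alpha-\sqrt{\alpha'})^2\le u/e$. So the value at the midpoint is at least $(1+u/4)(\bar g-u/(2e))\ge\bar g+u/50$, which proves the claim.

The mean of $g_x(f(x))$ tends to $a_k\ge0.99$. By Markov's inequality and \eqref{concave}, $\|f'-f\|\le1$ on at least $80\%$ of the vertices.

For $d(x,x')\le1$ let $\eta(x,x')=\sup_\xi|g_x(\xi)-g_{x'}(t_{x'x}\xi)|$. With $\nu=A^k(x,\cdot)-A^k(x',\cdot)$, the Cauchy--Schwarz inequality for the Gaussian kernel gives $\eta^2\le\sum_{y,z}\nu(y)\nu(z)K(y,z)+o(1)$. Hence
$$\lim\E_1\eta^2\le2(a_{2k}-a_{2k+1})\le2(1-c)^{2k}.$$
Now $|h(x)-h(x')|\le\eta(x,x')$, and the mean of $h$ is at least $0.99-o(1)$. If $k$ was chosen large enough, \eqref{poinc} shows that $h(x)\ge0.95$ and $\eta(x,x')\le\delta/1000$ with $\PP_1$-probability at least $1-\delta$. For such a pair, $g_x$ is at least $h(x)-2\eta-o(1)$ at both $f'(x)$ and $t_{xx'}f'(x')$. By \eqref{concave}, $d_{f'}(x,x')^2\le100\eta+o(1)\le\delta/4$. So $f'$ has scale $s/2$, a contradiction.
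\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Suppose that $X$ has a fibered coarse embedding into $B$. If $B$ is an $L^p$-space with $1\le p\le2$, the kernel $\exp(-td_f^p)$ is positive definite on balls by Schoenberg's theorem. For small $t>0$, Lemma \ref{kernel} gives $a_k\ge1/2$ for all $k$. This contradicts \eqref{escape}, since $\rho_-\to\infty$.

For $p\ge2$, Clarkson's inequality gives \eqref{par} in $L^p$ with $1+\epsilon=2^{1-2/p}$. So it remains to treat $B$ satisfying \eqref{par} with $\epsilon$ as in Lemma \ref{step}. Fix a large $n$. The given section $f_0$ has scale $s=\rho_+(1)+1$, and Lemma \ref{step} produces successive sections $f_j$ of scales $s_j=2^{-j}s$.

We claim that for $j\le i$ the function $h=\|f_i-f_j\|$ is at most $4s_j/\sqrt\delta$ on $90\%$ of the vertices. Use downward induction on $j$. The claim for $j+1$ gives $h\le3s_j/\sqrt\delta$ on $70\%$ of the vertices. Also $|h(x)-h(y)|\le2s_j$ outside a set of $\PP_1$-probability $2\delta$. Applying \eqref{poinc} to $\tilde h=\min\{1,\max\{0,h\sqrt\delta/s_j-3\}\}$ gives
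$$0.7\,\PP(\tilde h=1)\le\operatorname{Var}(\tilde h)\le3\delta/c,$$
and the claim follows.

Let $K_n(x,y)$ be $1$ if $\lim_id_{f_i}(x,y)=0$, and $0$ otherwise. On balls of radius $R_n/2$ this is the indicator of an equivalence relation, so it is positive definite, and $\E_1K_n\ge1-\delta$. By Lemma \ref{kernel}, $\lim_n\E_kK_n\ge0.9$ for every $k$. The claim with $j=0$ now gives $\lim_n\PP_k(d_{f_0}\le8s/\sqrt\delta)\ge0.7$ for every $k$. This again contradicts \eqref{escape}.
\end{proof}

\section{A property (T) group built from a code}\label{base}

In this section we construct the auxiliary group that will supply finite quotients.

Fix a prime $q\ge17$ and an infinite hyperbolic group $\Lambda$ that has property (T) and is residually a finite $q$-group. A suitable finite index subgroup of a cocompact lattice in $Sp(2,1)$ will do. Indeed, such lattices have property (T) \cite{BHV}, and by Platonov's theorem a finitely generated linear group in characteristic zero is virtually residually $q$ for almost all primes $q$.

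For an $\F_q$-vector space $W$, let $N(W)$ be the set $W\times(W\wedge W)$ with the product
$$(w,\zeta)(w',\zeta')=(w+w',\,\zeta+\zeta'+\tfrac12w\wedge w').$$
We identify $w$ with $(w,0)$. This group is functorial in $W$, and is the free group of exponent $q$ and nilpotency class two on any basis of $W$.

The module in the next lemma is dual to an expander code \cite{SS}. The use of codes to obtain expansion in semidirect products comes from \cite{ALW,MW}.

\begin{lemma}\label{module}
There are an $\F_q[\Lambda]$-module $M$ and elements $a,b\in M$ such that:
\begin{enumerate}
\item for every finite $q$-group quotient $\Pi$ of $\Lambda$, the $\F_q[\Pi]$-module $M_\Pi=\F_q[\Pi]\otimes_{\F_q[\Lambda]}M$ is free on $a$ and $b$;
\item $N(M)\rtimes\Lambda$ has property (T).
\end{enumerate}
\end{lemma}

\begin{proof}
In a unitary representation of $\Lambda$, let $P$ be the projection onto the fixed vectors. Taking a power of a lazy random walk, we find $s_1,\dots,s_n\in\Lambda$ such that
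$$\mu:=\tfrac1{2n}\sum_i(s_i+s_i^{-1})\le P+\tfrac18$$
in every representation. By repeating the list we may take $n$ as large as we like.

Choose $\alpha_1,\beta_1,\dots,\alpha_n,\beta_n$ independently and uniformly in $V=\F_q^{n+2}$. The vectors $\alpha_i-\beta_i$ are dependent with probability at most $q^{-2}$. The probability that some non-zero functional vanishes on more than $3n/2$ of the $2n$ vectors is at most $q^{n+2}4^nq^{-3n/2}$, which tends to $0$. Fix a choice for which neither happens, and complete the $\alpha_i-\beta_i$ to a basis of $V$ by $a$ and $b$. Let $M$ be the quotient of the free module $\F_q[\Lambda]\otimes V$ by the relations $\alpha_i=s_i\beta_i$.

The ring $\F_q[\Pi]$ is local. By Nakayama's lemma the elements $\alpha_i-s_i\beta_i$, together with $a$ and $b$, form a basis of $\F_q[\Pi]\otimes V$. This gives (1).

Now take a unitary representation of $M\rtimes\Lambda$. Let $J$ be the spectral projection for the characters of $M$ that are non-trivial on the image of $V$, and put $J_s=sJs^{-1}$. Such a character is non-trivial on at least a quarter of the elements $\alpha_i\in s_iV$ and $\beta_i\in s_i^{-1}V$. Hence $\frac1{2n}\sum_i(JJ_{s_i}+JJ_{s_i^{-1}})\ge\frac14J$. Compressing by $P$ gives
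$$\tfrac14PJP\le PJ\mu JP\le(PJP)^2+\tfrac18PJP.$$
So the spectrum of $PJP$ misses $(0,\frac18)$. If there are almost invariant vectors, they are close to the range of $P$, so $PJP$ has a kernel in that range. A vector in this kernel is fixed by $\Lambda$ and $V$. Thus $M\rtimes\Lambda$ has property (T).

By \cite{CMS}, if $N$ is a nilpotent normal subgroup of a countable group $H$ and $(H/[N,N],N/[N,N])$ has relative property (T), then so does $(H,N)$. Apply this to $N(M)$ in $N(M)\rtimes\Lambda$. As $\Lambda$ has property (T), we get (2).
\end{proof}

\section{The presentation and property (T)}\label{pres}

In this section we define $\Gamma$ and show that it has property (T). Fix $p>2$ and a countable group $G$ with property (T). Then
$$H=(N(M)\rtimes\Lambda)\times G$$
has property (T). Let $T$ be a finite generating set of $H$, and let $|\cdot|$ be the word length on $\Lambda$ defined by the image of $T$.

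Each relation of $\Gamma$ will say that a pseudorandom product of slightly more than $m^2$ relators of $H$ equals a word of length about $m$. Comparing the spread of a random walk with a bound imposed by relations is the idea behind the proof of property (T) for Gromov's random groups \cite{Gro}.

A \emph{list} is a finite family, possibly with repetitions. For a list $W$ of words, acting in a unitary representation, let $A_W$ be the average of the operators $w\in W$, and let $E_W(\xi)$ be the average of $\|w\xi-\xi\|^2$. Let $\Sigma$ be the list consisting of $T$, $T^{-1}$ and $2|T|$ copies of the identity.

\begin{lemma}\label{robust}
There are a non-empty list $R$ of words in $T$ that are trivial in $H$, and constants $c\in(0,1)$ and $C$, such that in every unitary representation of the free group on $T$,
$$E_T(A_\Sigma\xi)\le(1-c)E_T(\xi)+CE_R(\xi).$$
\end{lemma}

\begin{proof}
Put $\Delta=1-A_\Sigma$, so that $0\le\Delta\le1$ and $E_T(\xi)=4\langle\Delta\xi,\xi\rangle$. By Ozawa's theorem \cite{Oz}, $\Delta^2-2c\Delta$ is a sum of Hermitian squares in $\R[H]$ for some $c>0$. In the group algebra of the free group it is therefore a sum of Hermitian squares plus a real linear combination of elements $gr-g$, with $r$ trivial in $H$. Let $R$ contain these $r$. We have
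$$2\,|\mathrm{Re}\langle(gr-g)\xi,\xi\rangle|=\big|\|gr\xi-\xi\|^2-\|g\xi-\xi\|^2\big|=O\big(\sqrt{E_T(\xi)E_R(\xi)}\big).$$
So $\langle\Delta^2\xi,\xi\rangle\ge c\langle\Delta\xi,\xi\rangle-O(E_R(\xi))$. Now use $\Delta(1-\Delta)^2\le\Delta-\Delta^2$.
\end{proof}

Fix $\kappa$ with $2<\kappa<\min\{p,3\}$. Let $m$ be a sufficiently large even integer; implied constants will not depend on $m$. Put
$$k=\lceil\kappa\log_2m\rceil,\qquad\rho=\lceil(\log m)^2\rceil,\qquad L=\lceil(\log m)^3\rceil.$$
Bounded degree expanders exist on every number of vertices. Taking powers, we find $\nu=k^{O(1)}$ such that every finite set carries a $\nu$-regular multigraph whose normalized second eigenvalue is at most $1/(2k)$. Put
$$Q=4|R|(m+2)(\rho+1)|\Sigma|^\rho\nu^k,\qquad\text{so that }\log Q=O((\log m)^2).$$

In a quasi-isometrically embedded free subgroup of $\Lambda$ of rank two, choose $2Q+1$ positive words $\theta,g_1,\dots,g_Q,h_1,\dots,h_Q$. We take them to have lengths in $\Lambda$ between $L$ and $O(L)$, and to have distinct prefixes and distinct suffixes of length $O(\log Q)$. They freely generate a free group, so the elements $g_s^{-1}h_t$ are distinct. If $g,g'$ are distinct among these elements and their inverses, their Gromov product $(g|g')$ is $O(\log Q)$ by the Morse lemma. By hyperbolicity, for any $x$ one of $(x^{-1}|g)$ and $(x^{-1}|g')$ is $O(\log Q)$. Therefore
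\begin{equation}\label{up}
\max\{|xg|,|xg'|\}\ge|x|+L/2\qquad\text{for all }x\in\Lambda.
\end{equation}

Introduce new letters $Z=\{z_{i,s}:0\le i\le m+1,\ 1\le s\le Q\}$, and let $F$ be the free group on $T\sqcup Z$. Put $a_s=g_sag_s^{-1}$ and $b_s=h_sbh_s^{-1}$ in $H$. Define $\phi:F\to H$ to be the identity on $T$, and on $Z$ by
$$\begin{array}{c|cccccccccc}
i&2&3&4&5&6&7&8&9&10&11\\\hline
\phi(z_{i,s})&a_s\theta&\theta^{-1}b_s&a_s^{-1}\theta&\theta^{-1}b_s^{-1}&g_s&\theta&\theta^{-1}g_s^{-1}&h_s&\theta&\theta^{-1}h_s^{-1}
\end{array}$$
with $\phi(z_{i,s})=\theta^{(-1)^i}$ for all other $i$. Set
$$v_{s,t}=z_{0,s}z_{1,t}z_{2,s}z_{3,t}\cdots z_{m,s}z_{m+1,t},\qquad\text{so that }\phi(v_{s,t})=[a_s,b_t].$$

For $z\in Z$ choose a word $\omega_z$ in $T$ of length $O(L)$ representing $\phi(z)$. We define the following lists.
\begin{itemize}
\item $R'$ consists of $|Z|$ copies of $R$ and $|R|$ copies of each word $z\omega_z^{-1}$.
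\item $\Sigma'$ contains, for each $0\le i\le\rho$, every product of $i$ entries of $\Sigma$ repeated $|\Sigma|^{\rho-i}$ times.
\item $W_0$ consists of the words $\gamma^{-1}r^{\pm1}\gamma$ with $r\in R'$ and $\gamma\in\Sigma'$.
\item $W_{i+1}$ consists of the words $w^{-1}w'$, where $(w,w')$ runs over the directed edges of a $\nu$-regular multigraph on $W_i$ as above.
\end{itemize}
The last step is the derandomized squaring of \cite{RV}. Each $W_i$ is invariant under inversion and lies in $\ker\phi$. By the choice of $Q$, the list $W_k$ has $Q^2$ entries. Call them $u_{s,t}$, and define
$$\Gamma=\langle\,T\sqcup Z\mid v_{s,t}u_{s,t},\ 1\le s,t\le Q\,\rangle.$$
The map $\phi$ induces a surjection $\Gamma\to\Lambda\times G$. In particular $\Gamma$ is infinite.

Consider the Cayley graph of $\Lambda$ with edges labelled by $T\sqcup Z$. Each word in $W_0$ is a loop there, so we have the following.
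\begin{equation}\label{close}
\parbox{0.8\textwidth}{On the path labelled $u_{s,t}$ from $x$, every edge with label in $Z$ has its initial vertex within $\rho$ of $x$.}
\end{equation}
Here edges are oriented by their labels. Statement \eqref{close} survives free reduction. Each letter of $Z$ has length at least $L>2\rho$ in $\Lambda$, so the reduced form of $u_{s,t}$ has no subword $(zz')^{\pm1}$ with $z,z'\in Z$. Hence cyclic reduction of $v_{s,t}u_{s,t}$ removes at most the first and last letters of $v_{s,t}$. From now on \emph{relator} means this cyclically reduced word.

Call a word $(z_{i,s}z_{i+1,t})^{\pm1}$ with $1\le i<m$ a \emph{corner}. Each relator has exactly $m-1$ corners, and each corner occurs exactly once in the cyclic relators and their inverses. So no piece, in the sense of small cancellation theory, contains a corner. The presentation therefore satisfies $C(7)$, and $\Gamma$ is hyperbolic. The maximal length $D$ of a relator is $O(m^\kappa L)$, so
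\begin{equation}\label{length}
D<\tau^p,\qquad\text{where }\tau=\lfloor m/100\rfloor.
\end{equation}

\begin{proposition}\label{T}
The group $\Gamma$ has property (T).
\end{proposition}

\begin{proof}
Take a unitary representation of $\Gamma$ and a vector $\xi$, and put $E=E_T+E_Z$. The relations and the Cauchy--Schwarz inequality give $E_{W_k}(\xi)\le(m+2)^2E_Z(\xi)$.

Let $B_i=\frac12(1+A_{W_i})$. For any vector $\zeta$,
$$E_{W_i}(B_i\zeta)=\langle(1-A_{W_i}^2)B_i\zeta,\zeta\rangle\le\|\zeta\|^2-\|A_{W_i}\zeta\|^2\le\frac{E_{W_{i+1}}(\zeta)}{2-1/k}.$$
The last step is the Poincar\'e inequality for the function $w\mapsto w\zeta$ on the multigraph. So the vector $\eta=B_0B_1\cdots B_{k-1}\xi$ satisfies
$$E_{W_0}(\eta)\le2^{1-k}E_{W_k}(\xi)=O(m^{2-\kappa})E(\xi).$$
Since $E_{W_{i+1}}\le4E_{W_i}$ and $E_{W_0}=O(L^2)E$, we also have
$$\|\eta-\xi\|\le\sum_i\|B_i\xi-\xi\|\le m^3\sqrt{E(\xi)},\qquad\text{so}\qquad E_T(\eta)=O(m^6)E(\xi).$$

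Put $\xi'=A_\Sigma^\rho\eta$. As $\|r\gamma\eta-\gamma\eta\|=\|\gamma^{-1}r\gamma\eta-\eta\|$, convexity gives
$$\sum_{i=0}^\rho E_{R'}(A_\Sigma^i\eta)\le(\rho+1)E_{W_0}(\eta).$$
We have $E_R\le2E_{R'}$, so $\rho$ applications of Lemma \ref{robust} give
$$E_T(\xi')\le(1-c)^\rho E_T(\eta)+O(\rho)E_{W_0}(\eta)=O(\rho m^{2-\kappa})E(\xi).$$
Writing $z=(z\omega_z^{-1})\omega_z$, we also get $E_Z(\xi')\le4E_{R'}(\xi')+O(L^2)E_T(\xi')$. Since $\kappa>2$ and $m$ is large, it follows that $E(\xi')\le E(\xi)/4$. Moreover $\|\xi'-\xi\|\le m^4\sqrt{E(\xi)}$. Iterating, we find a fixed vector within $2m^4\sqrt{E(\xi)}$ of $\xi$.
\end{proof}

\section{Residual finiteness}\label{rf}

In this section we prove the following.

\begin{proposition}\label{resfin}
The group $\Gamma$ is residually finite.
\end{proposition}

We first show that the kernel of $\Gamma\to\Lambda$ is free. We then show that any finite part of a basis of this kernel stays free in the pro-$q$ completion of a suitable finite index subgroup. Let $K$ be the presentation complex, and let $K_\Lambda$ be its cover with vertex set $\Lambda$. We denote by $(x,s,t)$ the $2$-cell coming from the loop labelled $v_{s,t}u_{s,t}$ at $x$.

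\begin{lemma}\label{free}
The complex $K_\Lambda$ is homotopy equivalent to a graph. In particular $\pi_1K_\Lambda$ is free, and loops representing a basis, together with the boundaries of the $2$-cells, are linearly independent $1$-cycles over $\F_q$.
\end{lemma}

\begin{proof}
Define the \emph{height} of $(x,s,t)$ to be $\max\{|xg_s|,|xh_t|\}$. By \eqref{up} it is at least $|x|+L/2$. The cell has an edge labelled $z_{7,t}$ starting at $xg_s$, and an edge labelled $z_{10,s}$ starting at $xh_t$. Choose one of these whose initial vertex $y$ realizes the height, and call it the \emph{top edge}. We claim that any other occurrence of this edge is in a cell $(x',s',t')$ of strictly greater height.

If the occurrence comes from $u_{s',t'}$, then \eqref{close} shows that the height is at least $|y|-\rho+L/2>|y|$. Suppose it comes from $v_{s',t'}$, and that the label is $z_{7,t}$; the other case is symmetric. Then $t'=t$, $s'\ne s$ and $x'=yg_{s'}^{-1}$. Since $|yg_s^{-1}|=|x|<|y|$, \eqref{up} gives $|x'|>|y|$. This proves the claim.

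Thus $K_\Lambda$ is obtained from the graph of non-top edges by adding the cells together with their top edges, in order of height. Each stage consists of elementary expansions, so is a homotopy equivalence. The last statement follows because $H_2(K_\Lambda;\F_q)=0$.
\end{proof}

\begin{lemma}\label{pivot}
Let $I$ be the vertex set of a finite graph with degrees at most $e$, and let $U\subseteq\F_q^I$ have dimension at most $r$. There are disjoint sets $I_0,I_1\subseteq I$ such that $|I_0|$ is bounded in terms of $e$ and $r$, no point of $I_1$ has a neighbor in $I_0\cup I_1$, and the restriction map $U+\F_q^{I_0}\to\F_q^{I_0\cup I_1}$ is bijective.
\end{lemma}

\begin{proof}
Start with both sets empty, and write $\bar U$ for the restriction of $U$ to $I\setminus I_0$. While some non-zero element of $\bar U$ has support of size at most $(e+1)(|I_0|+r)$, add this support to $I_0$. This lowers $\dim\bar U$, so it happens at most $r$ times.

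Next, while some non-zero element of $\bar U$ vanishes on $I_1$, add to $I_1$ a point of its support with no neighbor in $I_0\cup I_1$. Such a point exists because the support is large. Each step lowers the dimension of the kernel of $\bar U\to\F_q^{I_1}$ by one, so at the end this map is bijective.
\end{proof}

The completed group algebra over $\F_q$ of a finitely generated free pro-$q$ group $\widehat F$ is the algebra of non-commutative power series in the variables $y-1$, where $y$ runs over a basis. Give the variables positive integer weights. Totally order the monomials, first by weight, in a way compatible with multiplication. The next lemma is a form of Anick's criterion \cite{An}, which Labute \cite{Lab} applied to pro-$q$ groups.

\begin{lemma}\label{basis}
Let $w_\sigma$ be finitely many elements of $\widehat F$. Suppose that the least monomials of the series $w_\sigma-1$ are distinct and of the form $YY'$, with $Y$ and $Y'$ in two fixed disjoint sets of variables. Call a monomial \emph{reduced} if it contains none of these as a subword. Then the reduced monomials form a topological basis of the completed group algebra of $\widehat F/\langle\!\langle w_\sigma\rangle\!\rangle$, the quotient by the closed normal closure.
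\end{lemma}

\begin{proof}
Consider the products
$$\mu_0(w_{\sigma_1}-1)\mu_1\cdots(w_{\sigma_j}-1)\mu_j,\qquad j\ge0,$$
with all $\mu_i$ reduced. Occurrences of the forbidden subwords cannot overlap, so every monomial is the least monomial of exactly one such product. These products therefore form a topological basis of the power series algebra. If $f,f'$ are in this basis, so is $f(w_\sigma-1)f'$. Hence the closed ideal generated by the $w_\sigma-1$ is the closed span of the products with $j\ge1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{resfin}]
Let $1\ne\gamma\in\Gamma$. As $\Lambda$ is residually finite, we may assume that $\gamma\in\pi_1K_\Lambda$. Choose words $x_1,\dots,x_n$ that represent part of a basis of $\pi_1K_\Lambda$ and generate a subgroup containing $\gamma$. There is a finite dimensional subspace $U\subseteq M$ with $\phi(x_i)\in N(U)\times G$ for all $i$.

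Let $\Pi$ be a finite $q$-group quotient of $\Lambda$ into which a very large ball injects, and let $K_\Pi$ be the corresponding cover of $K$. Let $\widehat F$ be the pro-$q$ completion of $\ker(F\to\Pi)$. The surjection $F\to N(M_\Pi)\rtimes\Pi$ induced by $\phi$ gives a surjection
$$\psi:\widehat F\to N(M_\Pi).$$
By Lemma \ref{module}, $M_\Pi=\F_q^I$ with $I=\Pi a\sqcup\Pi b$. We write $e_i$ for the standard basis.

A cell $\sigma=(x,s,t)$ of $K_\Pi$ gives an element $w_\sigma=\tilde xv_{s,t}u_{s,t}\tilde x^{-1}$, where $\tilde x\in F$ lifts $x$. The pro-$q$ completion of $\pi_1K_\Pi$ is $\widehat F/\langle\!\langle w_\sigma\rangle\!\rangle$, and
$$\psi(w_\sigma)=[xg_sa,\ xh_tb].$$
The elements $g_s^{-1}h_t$ are distinct in $\Pi$, so the pair $(xg_sa,xh_tb)$ determines $\sigma$. We may thus regard the cells as the edges of a simple bipartite graph on $I$, of degree $Q^2$.

Apply Lemma \ref{pivot} to this graph and the image of $U$. Put $I'=I_0\cup I_1$, and let $U'$ be the sum of $\F_q^{I_0}$ and the image of $U$. Let $\mathcal S$ be the set of cells with both ends in $I'$, and hence in $I_0$. Its size is bounded independently of $\Pi$.

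\emph{Step 1: a free factor.} The loops $x_i$ and the cells of $\mathcal S$ form a subcomplex of $K_\Pi$ of bounded size. If the ball was large enough, each component of this subcomplex lifts isomorphically to $K_\Lambda$. By Lemma \ref{free}, the $x_i$ and the $w_\sigma$ with $\sigma\in\mathcal S$ are then independent in the Frattini quotient of $\widehat F$, which is the space of $1$-cycles of $K_\Pi$ over $\F_q$.

All these elements map into $N(U')$. Choose further elements $x_{n+1},\dots,x_{n'}$ of $\psi^{-1}(N(U'))$ whose images in $U'$ are a basis of a complement to the span of the images of $x_1,\dots,x_n$. The enlarged family is still independent. It is therefore a basis of a free factor $\Phi$ of $\widehat F$, and $\psi(\Phi)=N(U')$. The group
$$\bar\Phi=\Phi/\langle\!\langle w_\sigma:\sigma\in\mathcal S\rangle\!\rangle$$
is free pro-$q$ on $x_1,\dots,x_{n'}$. Free groups are residually $q$, so the word in the $x_i$ representing $\gamma$ is non-trivial in $\bar\Phi$. It remains to show that $\bar\Phi$ injects into $\widehat F/\langle\!\langle w_\sigma\rangle\!\rangle$.

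\emph{Step 2: an adapted basis.} For $i\in I'$ let $f_i\in U'$ be the vector that restricts to $e_i$ on $I'$. For $i\notin I'$ put $f_i=e_i$. Then $e_i=f_i$ unless $i\in I_1$, in which case $e_i-f_i$ is a combination of the $f_j$ with $j\notin I'$.

Choose $y_i\in\widehat F$ with $\psi(y_i)=f_i$, taking $y_i\in\Phi$ for $i\in I'$. Complete the $y_i$ with $i\in I'$ to a basis of $\Phi$. Then complete this basis, together with the other $y_i$, to a basis of $\widehat F$. Multiplying the added elements at each stage by words in the $y_i$ of that stage, we may assume that they lie in $\ker\psi$.

Give the variables $Y_i=y_i-1$ weight $1$, and all other variables weight $3$. Order the monomials by weight, then by decreasing number of letters $Y_i$ with $i\in I_1$, and then lexicographically, with the $Y_i$ for $i\in\Pi a$ first. This order is compatible with multiplication.

\emph{Step 3: least monomials.} The kernel of $\psi$ is the closed normal subgroup generated by the added basis elements, the $q$th powers and the triple commutators. So its elements equal $1$ modulo terms of weight at least $3$. If $\sigma$ has ends $i\in\Pi a$ and $j\in\Pi b$, it follows that
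$$w_\sigma-1=\hat e_i\hat e_j-\hat e_j\hat e_i+(\text{terms of weight at least }3),$$
where $\hat e_i$ is the image of $e_i$ under the linear map $f_l\mapsto Y_l$. If one of $i,j$ lies in $I_1$, the other lies outside $I'$. In all cases, therefore, the least monomial of $w_\sigma-1$ is $Y_iY_j$.

Lemma \ref{basis} now applies both to $\widehat F$ with all the $w_\sigma$, and to $\Phi$ with those in $\mathcal S$. For $\sigma\notin\mathcal S$ the monomial $Y_iY_j$ involves a variable that does not belong to $\Phi$. So the reduced monomials for $\Phi$ are reduced for $\widehat F$, and the map of completed group algebras is injective. Hence $\gamma$ survives in a finite quotient of the finite index subgroup $\pi_1K_\Pi$ of $\Gamma$.
\end{proof}

\section{Weighted walls and the action on $\ell^p$}\label{walls}

In this section we construct the action of $\Gamma$ and finish the proof of Theorem \ref{main}. We modify Wise's walls \cite{Wise}. A wall will enter a cell through one edge and leave through $\tau$ edges, each carrying $1/\tau$ of the weight. Spreading a cocycle over many edges to lower its $\ell^p$-norm is an idea used in \cite{BK}.

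\begin{proposition}\label{action}
There is an affine isometric action of $\Gamma$ on $\ell^p$ such that $\|x\cdot0-y\cdot0\|^p\ge d(x,y)$ for all $x,y\in\Gamma$, where $d$ is the word metric.
\end{proposition}

We work in the universal cover $\widetilde K$. A \emph{corner} is now a path of length two labelled by a corner word; it lies in exactly one cell. An \emph{arc} of a cell is a reduced path along its boundary.

We use Greendlinger's lemma in the form \cite[Theorem 9.4]{McW}. A reduced disc diagram over a $C(6)$ presentation is a vertex or a single cell, or else has at least two spurs or shells. Here a shell is a cell whose boundary consists of a subpath of the boundary of the diagram and at most three pieces. Apply this to the cyclic reduction of a closed path, and choose a shell whose outer path does not contain the base point in its interior. As pieces contain no corners, we obtain the following.
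\begin{equation}\label{green}
\parbox{0.8\textwidth}{Every non-trivial reduced closed path contains an arc with at least $m-5$ corners.}
\end{equation}
In particular, cell boundaries are embedded circles. Call a reduced path \emph{taut} if every arc in it has at most $m/2$ corners. Taut paths are embedded, by \eqref{green}.

\begin{lemma}\label{taut}
Any two vertices are joined by a taut path.
\end{lemma}

\begin{proof}
Take a reduced path with the fewest corners. Suppose it contains an arc with $j>m/2$ corners, which we may assume goes at most once around its cell. Replace it by the complementary arc, and reduce. New corners can arise only at two junctions, so the number of corners changes by at most $(m-1-j)-j+2<0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{gallery}
Let $P,P_0,\dots,P_n$ be consecutive paths. Suppose that $P$ is taut, possibly trivial, and that $P_i$ is an arc of a cell $\sigma_i$ with between $5$ and $m/2$ corners. Suppose also that $\sigma_i\ne\sigma_{i+1}$, and that the last edge of $P$, if any, is not in $\sigma_0$. Then $PP_0\cdots P_n$ is not closed.
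\end{lemma}

\begin{proof}
Nothing cancels between $P$ and $P_0$. The part that cancels between $P_i$ and $P_{i+1}$ lies in two cells, so it contains no corner. The reduced path is therefore $PP_0'\cdots P_n'$, where $P_i'\subseteq P_i$ has at least three corners.

Consider an arc in this path. If it contains a corner of some $P_i'$, then it is an arc of $\sigma_i$. It then contains no corner of $P'_{i\pm1}$ and no edge of $P$, so it has at most $m/2+2$ corners. Otherwise it crosses at most one junction, and has at most $m/2+1$ corners. Now apply \eqref{green}.
\end{proof}

Two subsets of the boundary of a cell are \emph{far apart} if every arc from a vertex of one to a vertex of the other has at least five corners. A \emph{position} is an occurrence of a letter, or of its inverse, in a relator. A \emph{shape} at a position is a set of $\tau$ positions in the same relator that are far from it and from one another. Shapes exist at every position: use edges following every tenth corner.

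Fix a large integer $S$, and give each letter $SD^j$ formal \emph{slots of level $j$}, for each $j\ge0$. A \emph{pattern of level $j$} consists of a position, called its \emph{head}, and a shape at that position, whose members are its \emph{tails}. The head carries a level $j$ slot of its letter, and each tail carries a level $j+1$ slot of its letter. We choose a collection of patterns such that:
\begin{enumerate}
\item[(a)] each pair consisting of a position and a slot of its letter occurs in exactly one pattern;
\item[(b)] given a letter and a shape at each of its positions, some level $0$ slot of the letter has patterns with exactly these shapes.
\end{enumerate}
This is done by induction on $j$. Each pair of level $j$ not already used as a tail becomes the head of a new pattern. For $j=0$ we choose the shapes to satisfy (b), which is possible for large $S$; for $j>0$ we choose them arbitrarily. A relator has at most $D\cdot SD^j$ patterns of level $j$, so the tails at each position can be given distinct slots of level $j+1$.

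\begin{proof}[Proof of Proposition \ref{action}]
Form a bipartite graph as follows. Its vertices are the pairs (edge of $\widetilde K$, slot of its letter) and the pairs (cell of $\widetilde K$, chosen pattern of its relator). Each vertex of the second kind is joined to the $\tau+1$ vertices of the first kind that it specifies. By (a), a vertex of the first kind has exactly one neighbor for each cell containing its edge.

A non-trivial reduced path between vertices of the first kind gives a sequence
\begin{equation}\label{chain}
e_0,\sigma_0,e_1,\dots,\sigma_n,e_{n+1}
\end{equation}
in which $\sigma_i\ne\sigma_{i+1}$, and the edges $e_i,e_{i+1}$ are far apart in $\sigma_i$. Join the initial vertices of $e_i$ and $e_{i+1}$ by an arc of $\sigma_i$ with at most $m/2$ corners. Lemma \ref{gallery} shows that $e_0\ne e_{n+1}$. So each component of the graph is a tree, in which each edge of $\widetilde K$ appears at most once.

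A \emph{wall} is a component together with a real $1$-cochain on $\widetilde K$ of the following kind. It takes the value $\pm\tau^{-j}$ on each edge that appears with a slot of level $j$, and $0$ on all other edges. In each pattern of the component, read around its cell, the tails have sign opposite to the head. As the component is a tree, there are exactly two choices of signs. The edges of a cell that appear in the component are partitioned into patterns, and each pattern contributes zero to the sum around the cell. So the cochain is a cocycle.

Let $\Omega$ be the countable set of walls, which is permuted by $\Gamma$. For vertices $x,y$, let $\beta(x,y):\Omega\to\R$ assign to each wall the integral of its cocycle from $x$ to $y$. If $x$ and $y$ are adjacent then, by \eqref{length},
$$\|\beta(x,y)\|_p^p=2S\sum_{j\ge0}D^j\tau^{-jp}<\infty.$$
So $\beta$ takes values in $\ell^p(\Omega)$. It is additive and equivariant, so $x\cdot\xi=x\xi+\beta(1,x)$ is an affine isometric action with $y\cdot0-x\cdot0=\beta(x,y)$.

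Let $P$ be a taut path from $x$ to $y$, and let $e$ be one of its edges. For each cell $\sigma$ containing $e$, let $J_\sigma$ be the maximal arc of $\sigma$ in $P$ that contains $e$. The complementary arc has at least $m/2-3$ corners, so there is a shape at $e$ in $\sigma$ that is far from $J_\sigma$. By (b), there is a wall $\omega_e$ that contains $e$ at level $0$ with these shapes.

We claim that $\omega_e$ contains no other edge of $P$. Otherwise there is a sequence \eqref{chain} with $e_0=e$ and $e_{n+1}$ in $P$. Follow $P$ from the initial vertex of $e_{n+1}$ until it first meets $J_{\sigma_0}$. By maximality, the last edge used is not in $\sigma_0$. Continue along arcs of $\sigma_0,\dots,\sigma_n$, each with at most $m/2$ corners, through the initial vertices of $e_1,\dots,e_{n+1}$. Since $e_1$ is far from $J_{\sigma_0}$, this closed path contradicts Lemma \ref{gallery}.

The walls $\omega_e$ are therefore distinct, and $|\beta(x,y)(\omega_e)|=1$ for each edge $e$ of $P$. Hence $\|\beta(x,y)\|_p^p\ge d(x,y)$.
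\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
We saw in Section \ref{pres} that $\Gamma$ is infinite and hyperbolic, and maps onto $G$. Its other properties are Propositions \ref{T}, \ref{resfin} and \ref{action}. Choose nested finite index normal subgroups $\Gamma_n$ with trivial intersection, and let $X_n$ be the Cayley graph of $\Gamma/\Gamma_n$. By \cite[Theorem 1.1(4)]{WY}, $X=\sqcup X_n$ has geometric property (T).

Choose $R_n\to\infty$ such that the non-trivial elements of $\Gamma_n$ have length greater than $3R_n$, and choose a lift $\tilde x\in\Gamma$ of each $x\in X_n$. If $d(x,y)\le R_n$, there is a unique $\gamma_{xy}\in\Gamma_n$ with $d(\tilde x,\gamma_{xy}\tilde y)=d(x,y)$. These elements satisfy $\gamma_{xy}\gamma_{yz}=\gamma_{xz}$ whenever all three are defined, so their actions on $\ell^p$ form a flat bundle of range $R_n$. The section $f(x)=\tilde x\cdot0$ satisfies
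$$d(x,y)^{1/p}\le d_f(x,y)\le C\,d(x,y),$$
where $C$ is the largest displacement of $0$ by a generator. This is a fibered coarse embedding.
\end{proof}

\section{Questions and comments}\label{ques}

We finish with three questions that the construction leaves open.

\begin{enumerate}
\item For a graph sequence with geometric property (T), consider the infimum of the exponents $p$ for which it has a fibered coarse embedding into $L^p$. By Theorem \ref{main}, these numbers are greater than $2$ and come arbitrarily close to $2$. We have not computed this number for any of our examples. Which values occur?
\item Can the groups in Theorem \ref{main}(3) be linear when $G$ is trivial and $p$ is close to $2$? Section \ref{rf} gives finite $q$-group quotients, but no representations of bounded dimension.
\item Part (2) shows that the constant $\epsilon$ in part (1) must depend on $X$. Is this still so if \eqref{par} is replaced by the stronger requirement that the space be $(1+\epsilon)$-isomorphic to a Hilbert space?
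\end{enumerate}

\end{document}
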